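\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\qe}{q_{\rm EA}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{On the Marginal Solutions of Spin-Glass Dynamics and the Algorithmic Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Sompolinsky and the Crisanti--Horner--Sommers (CHS) theories of slow relaxation for arbitrary mixed $p$-spin models, at any temperature and field. For both Ising and spherical spins, a sum rule shows that every Sompolinsky solution with finitely many time scales is unstable unless it is replica symmetric. A stable CHS solution, instead, always exists. For spherical spins it is made unique by an inequality that follows from the monotone decay of correlations. In this case the continuum limit of the Sompolinsky theory has the energy of the algorithmic threshold, and in general differs from the Parisi solution. Our main result is that the energy of the spherical CHS solution is never below the algorithmic threshold. The two are equal only if the solution has no discrete slow scale, or if the model is pure and in zero field. This bound had previously been observed for two-term mixtures at zero temperature.
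\end{abstract}

\maketitle

\section{Introduction}

Two theories describe the relaxation of a mean-field spin glass through a hierarchy of diverging time scales. In the theory of Sompolinsky\cite{Somp,DGO} each scale carries a plateau of the correlation function and an anomalous response. In the theory of Crisanti, Horner and Sommers\cite{CHS} (CHS) each scale obeys a modified fluctuation-dissipation theorem (FDT), with a ratio fixed by marginal stability. The same marginal equations arise in the theory of aging.\cite{CK}

Crisanti and Leuzzi\cite{CL} compared the two theories on the spherical $2+p$ model. They diagonalized the Hessian of the simplest Sompolinsky solution, that of Sommers,\cite{Som} and found it unstable, in line with an earlier objection by Hertz.\cite{Hertz} They stated that the instability persists for any finite number $R$ of scales, and they wrote the CHS equations for general $R$. In a phase with full replica symmetry breaking (FRSB) both theories then tend to the Parisi solution. Whether the CHS equations can be solved for a given model, and whether they determine the solution, was not settled.

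A further question came from optimization. For spherical models the lowest energy accessible to algorithms that depend on the couplings in a Lipschitz way is known exactly.\cite{Subag,AMS,Sellke,HS} Relaxation over bounded times cannot cross this \emph{algorithmic threshold}. Yet for some mixtures the one-step marginal solution does cross it.\cite{FZ}

The most complete answer so far is due to Lang, Citro, Leuzzi and Ricci-Tersenghi.\cite{Lang} They constructed solutions with several scales for the $2+s$ and $3+s$ spherical models at zero temperature and field. They chose among them by assuming that the highest energy is selected, and found on these two families that the chosen energy stays at or above the threshold. For Ising spins, a marginal solution with a continuous part was constructed numerically by Rizzo\cite{Rizzo} for the pure $3$-spin model.

Here we treat all mixtures, temperatures and fields. The model is defined in Sec.~\ref{sec:model}, where we also derive the inequality that takes the place of a selection rule. The analysis then has three parts.

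\begin{description}
\item[Sompolinsky solution. Sec.~\ref{sec:somp}.]
For Ising and spherical spins, the two replicon eigenvalues of any level with an anomaly have a negative sum. No finite $R$ yields a stable solution beyond the replica symmetric one. For spherical spins the continuum limit gives the algorithmic threshold.

\item[CHS solution. Sec.~\ref{sec:chs}.]
A stable solution exists for both kinds of spin. We give a necessary and sufficient condition for it to be the Parisi solution. It is unique for spherical spins, and for the Sherrington--Kirkpatrick (SK) model in a field.

\item[Threshold energy. Sec.~\ref{sec:energy}.]
For spherical spins the CHS energy is never below the algorithmic threshold. We find all the cases of equality, and show that the ratio of the two energies can be arbitrarily small.
\end{description}

These results concern the asymptotic equations of the two theories, with the separation of time scales taken as given. We do not prove that the dynamics after a quench converges to a solution of those equations.

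The fixed-point argument, the inequality behind the energy bound, and the construction at $T=0$ are in Appendices \ref{app:fix}, \ref{app:gap} and \ref{app:zero}.

\section{The dynamical model}
\label{sec:model}

We consider $N$ Ising or spherical spins with Hamiltonian
\begin{equation}
H=-\sum_{p\ge2}\ \sum_{i_1<\dots<i_p}J_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p}-h\sum_i\sigma_i .
\end{equation}
The couplings are independent centered Gaussians of variance $p!J_p^2/(2N^{p-1})$. They enter the dynamics through the vertex
\begin{equation}
\Lambda(q)=\sum_{p\ge2}\mu_pq^{p-1},\qquad \mu_p=\frac p2(\beta J_p)^2 .
\end{equation}
We assume that the series is nonzero and has radius of convergence larger than one. A model is \emph{pure} if only one $\mu_p$ is nonzero.

For spherical spins the field appears only in the sum $\Lambda+(\beta h)^2$, and we include this constant in $\Lambda$. We also leave out the spherical model with only $J_2$, which is replica symmetric, so that $\Lambda$ is strictly convex.

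\subsection{The CHS equations}

In the CHS theory the response $G$ and the correlation $C$ are related by $G(t)=-x(C)\,\partial_tC$. The ratio $x(q)=\nu([0,q])$ is the distribution function of a probability measure $\nu$. The points of the support of $\nu$ are the plateaus of $C$. We call $q_0$ the smallest and $\qe<1$ the largest. There may be finitely or infinitely many.

For spherical spins define
\begin{equation}
\chi(q)=\int_q^1x(s)\,ds,\qquad W(q)=\int_0^q\frac{ds}{\chi(s)^2},
\end{equation}
and
\begin{equation}
g(q)=\Lambda(q)-W(q).
\label{eq:gsph}
\end{equation}
If $x$ is constant between $a$ and $b$, then
\begin{equation}
W(b)-W(a)=\frac{b-a}{\chi(a)\chi(b)} .
\label{eq:moeb}
\end{equation}
With this identity the equations of Ref.~\onlinecite{CL}, for plateaus $q_0<\dots<q_R$, read
\begin{equation}
g(q_r)=0,\qquad g'(q_r)=0\ \ (r\ge1),\qquad g'(q_0)\le0 .
\label{eq:CHS}
\end{equation}
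They express self-consistency, marginality, and stability of the last plateau.

For Ising spins let $\phi(q,y)$ solve the Parisi equation
\begin{equation}
\partial_q\phi=-\tfrac12\Lambda'\,(\phi''+x\,\phi'^2),\qquad \phi(1,y)=\ln\cosh y,
\end{equation}
where primes on $\phi$ are derivatives in $y$. Let the local field evolve from $y(0)=\beta h$ by $dy=\Lambda'x\phi'\,dq+\sqrt{\Lambda'}\,dB$, with $B$ a Brownian motion. We set
\begin{equation}
Q(q)=\av{\phi'(q,y(q))^2},\qquad g(q)=Q(q)-q .
\label{eq:gis}
\end{equation}
The function $Q$ is continuously differentiable, with $Q'=\Lambda'\av{\phi''^2}$. It depends continuously on $\nu$, uniformly in $q$, under weak convergence.\cite{AC,JT} Since $-g'$ is the replicon, self-consistency and marginality again take the form (\ref{eq:CHS}).

\subsection{Monotone decay}

Equations (\ref{eq:CHS}) only constrain the plateaus. The correlation must also be able to pass from one plateau to the next. Take spherical spins, and a slow sector in which $C$ decreases from $b$ to $a$ with $x=m$.

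In this sector the response is $\chi(b)+G_s(\omega)$ and the self-energy is a constant plus $\Sigma_s(\omega)$. Here $G_s(t)=-m\,\partial_tC$ and $\Sigma_s(t)=-m\,\partial_t\Lambda(C)$. The Dyson equation is
\begin{equation}
[\chi(b)+G_s]^{-1}=\chi(b)^{-1}-\Sigma_s .
\end{equation}
With $U=b-C$ and $V=\Lambda(b)-\Lambda(C)$, its integrated form in time is
\begin{equation}
U(t)=\chi(b)^2V(t)+m\chi(b)\int_0^tV(t-s)\,dU(s).
\end{equation}
Add and subtract $V(t)$ in the integrand, and use Eq.~(\ref{eq:moeb}) and $g(b)=0$. This gives
\begin{equation}
\chi(C)\,g(C)=m\!\int_0^t\![\Lambda(C(t-s))-\Lambda(C(t))]\,dC(s),
\label{eq:sector}
\end{equation}
with $C=C(t)$ on the left. In the fast sector, $C>\qe$, the same equation holds with $m=1$ and with a term $\Gamma_0^{-1}\partial_tC$ added on the right, $\Gamma_0$ being the bare kinetic coefficient.\cite{CHS,CL}

If $C$ decreases, the right-hand side is not positive. Hence $g\le0$ at every value taken by $C$. We therefore call $\nu$ \emph{admissible} if
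\begin{equation}
g\le0\ \text{ on }[q_0,1),\qquad g=0\ \text{ on }\operatorname{supp}\nu .
\label{eq:adm}
\end{equation}
For one slow scale, this is the prescription of Refs.~\onlinecite{CHS,CL} that each plateau be the largest root of its equation. The same bound follows for aging from Eq.~(6) of Ref.~\onlinecite{Lang}, by using that the correlation decreases with the later time.

Since $g$ is continuously differentiable, Eq.~(\ref{eq:adm}) implies all of Eqs.~(\ref{eq:CHS}). For Ising spins we adopt Eq.~(\ref{eq:adm}) as a definition, and it implies Eqs.~(\ref{eq:CHS}) in the same way.

A \emph{gap} is a maximal open interval in $(q_0,\qe)$ on which $g<0$. It represents a discrete slow scale, and $x$ is a positive constant on it.

\section{The Sompolinsky Solution}
\label{sec:somp}

\subsection{Stability for finite $R$}

Take plateaus $q_0<\dots<q_R$, anomalies $\Delta_r$ (equal to $-\dot\Delta_r$ in Ref.~\onlinecite{CL}), and independent standard Gaussian noises $z_r$. Put $a_r=\Lambda'(q_r)\Delta_r$ and $\delta\Lambda_r=\Lambda(q_r)-\Lambda(q_{r-1})$, with $\delta\Lambda_0=\Lambda(q_0)$. The static field felt by a spin is built level by level:
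\begin{equation}
y_r=\hat y_{r-1}+\sqrt{\delta\Lambda_r}\,z_r,\qquad \hat y_r=y_r+a_r\bar m_r .
\end{equation}
Here $\hat y_{-1}=\beta h$ for Ising spins and $\hat y_{-1}=0$ for spherical spins.

The magnetization on the shortest scale is $\bar m_R=v_R(\hat y_R)$, with $v_R(y)=\tanh y$ or $v_R(y)=(1-q_R)y$ respectively. For $r<R$, $\bar m_r$ is the average of $\bar m_{r+1}$ over $z_{r+1}$. We can thus write $\bar m_r=u_r(y_r)=v_r(\hat y_r)$, where
\begin{align}
u_r(y)&=v_r\big(y+a_ru_r(y)\big),\label{eq:uv}\\
v_r(y)&=\big\langle u_{r+1}\big(y+\sqrt{\delta\Lambda_{r+1}}\,z\big)\big\rangle_z\quad(r<R).
\label{eq:vu}
\end{align}
The Sompolinsky equations\cite{Somp,CL} are $q_r=\av{\bar m_r^2}$ and
\begin{equation}
\chi_r\equiv1-q_R+\sum_{s\ge r}\Delta_s=\av{u_r'} .
\label{eq:resp}
\end{equation}
Derivatives of $u_r$ are evaluated at $y_r$ and those of $v_r$ at $\hat y_r$. Equation (\ref{eq:resp}) presupposes that $u_r$ is differentiable. A jump of $u_r$ would make $\av{u_r'^2}$ infinite, and the instability found below would be immediate.

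The local susceptibility is $v_r'$ just before the anomaly of level $r$ has acted, and $u_r'$ just after. Each level therefore has two replicon eigenvalues of de Almeida--Thouless type,
\begin{equation}
\begin{split}
\lambda_r^+&=1-\Lambda'(q_r)\av{v_r'^2},\\
\lambda_r^-&=1-\Lambda'(q_r)\av{u_r'^2}.
\end{split}
\end{equation}
Stability requires both to be non-negative. For spherical spins and $R=0$ they are, up to positive factors, the eigenvalues $\Lambda^{(1)}_1$ and $\Lambda^{(3)}_0$ of Ref.~\onlinecite{CL}.

\medskip\noindent
\textbf{Result 1.} \emph{For Ising or spherical spins, a level with $\Delta_r\ne0$ satisfies}
\begin{equation}
\begin{split}
\lambda_r^++\lambda_r^-&=-\Lambda'(q_r)\av{(u_r'-v_r')^2}\\
&\le-\Lambda'(q_r)\Delta_r^2<0 .
\end{split}
\label{eq:sum}
\end{equation}
\emph{Every solution with finite $R$ is unstable, except possibly the replica symmetric one, $R=0$ and $\Delta_0=0$.}

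\medskip
To prove it, differentiate Eq.~(\ref{eq:uv}) to get $u_r'-v_r'=a_ru_r'v_r'$. By Eq.~(\ref{eq:vu}), $\av{v_r'}=\chi_{r+1}$. This also holds for $r=R$, with $\chi_{R+1}=1-q_R$. Averaging,
\begin{equation}
\Delta_r=\av{u_r'-v_r'}=\Delta_r\,\Lambda'(q_r)\av{u_r'v_r'} .
\end{equation}
If $\Delta_r\neq0$, then $\Lambda'(q_r)\av{u_r'v_r'}=1$. Expanding the square gives the equality in Eq.~(\ref{eq:sum}), and Jensen's inequality gives the bound.

It remains to treat $R\ge1$ with $\Delta_R=0$. Then $q_R-q_{R-1}$ is the mean variance of $v_R(y_R)$ over $z_R$. The Gaussian Poincar\'e inequality and the convexity of $\Lambda$ give
\begin{equation}
q_R-q_{R-1}\le\delta\Lambda_R\av{v_R'^2}\le(q_R-q_{R-1})\Lambda'(q_R)\av{v_R'^2}.
\end{equation}
The first step is strict for Ising spins and the second for spherical spins. Hence $\lambda_R^+<0$.

\subsection{The continuum limit for spherical spins}
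\label{ss:cont}

For spherical spins with nonzero anomalies the equations reduce to\cite{CL}
\begin{equation}
\delta\Lambda_r=\frac{q_r-q_{r-1}}{\chi_r^2},\qquad \Lambda'(q_r)\,\chi_r\chi_{r+1}=1,
\end{equation}
with $q_{-1}=0$. Let the spacings between $q_0,\dots,q_R$ go to zero. The susceptibility between the plateaus becomes $\Lambda'(q)^{-1/2}$. The level $r=R$ gives $(1-q_R)^2\Lambda'(q_R)=1$, and the level $r=0$ gives $q_0=\hat q$, where
\begin{equation}
\hat q\,\Lambda'(\hat q)=\Lambda(\hat q).
\end{equation}
The root is unique, since $q\Lambda'-\Lambda$ is increasing, and it vanishes for $h=0$. If there is no root in $[0,1]$ we put $\hat q=1$. The continuum solution is thus
\begin{equation}
\chi_S(q)=\begin{cases}\Lambda'(\max\{q,\hat q\})^{-1/2},&q\le q_R,\\ 1-q,&q\ge q_R .\end{cases}
\label{eq:chiS}
\end{equation}
This has the form of the spherical FRSB solution.\cite{Nieu} Nothing, however, forces $-\chi_S'$ to be increasing or smaller than one, so in general it is not a Parisi function.

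In either theory the energy per spin is given by $-\beta E=\int_0^\infty\Lambda(C)\,G\,dt$, that is,
\begin{equation}
-\beta E=\Lambda(0)\chi(0)+\int_0^1\Lambda'(q)\chi(q)\,dq .
\label{eq:E}
\end{equation}
For the solution (\ref{eq:chiS}) we obtain
\begin{equation}
-\beta E_S=A(q_R)+\int_{q_R}^1(1-q)\Lambda'(q)\,dq,
\label{eq:ES}
\end{equation}
where, with $c=\min\{b,\hat q\}$,
\begin{equation}
A(b)=\sqrt{c\,\Lambda(c)}+\int_c^b\sqrt{\Lambda'(q)}\,dq .
\label{eq:A}
\end{equation}

The quantity $-A(b)/\beta$ is the algorithmic threshold for minimizing $H/N$ on the sphere $\sum_i\sigma_i^2=Nb$. It is reached by the algorithms of Refs.~\onlinecite{Subag,Sellke}, and no Lipschitz algorithm does better.\cite{HS} The profile $\Lambda'^{-1/2}$ is known in that context as the minimizer of the Parisi functional without the monotonicity constraint.\cite{AMS,FZ}

The continuum Sompolinsky solution therefore describes states centered at the algorithmic threshold. The last term of Eq.~(\ref{eq:ES}) accounts for the thermal motion within a state.

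\section{The Dynamical Solution}
\label{sec:chs}

\subsection{Existence and uniqueness}

\noindent
\textbf{Result 2.} \emph{Every Ising or spherical mixture has an admissible solution, at any $T>0$ and any $h$. For spherical spins there is exactly one.}

\medskip
Existence is proved in Appendix~\ref{app:fix}. For uniqueness let $\nu_1,\nu_2$ be admissible. Label them so that the lowest plateau $a$ of $\nu_2$ is not below that of $\nu_1$. Define
\begin{equation}
D=W_1-W_2,\qquad \rho=\chi_1/\chi_2,
\end{equation}
and
\begin{equation}
K=\frac{(\rho-1)^2}{\rho}+D\,\chi_2^2\rho' ,
\end{equation}
where $\rho'$ is the right derivative.

We have $\chi_2^2\rho'=\chi_1'\chi_2-\chi_1\chi_2'$ and $d\chi_i'=-d\nu_i$. Moreover
\begin{equation}
D'=(\rho^{-2}-1)/\chi_2^2,
\label{eq:Dp}
\end{equation}
so that the derivative of the first term of $K$ cancels $D'\chi_2^2\rho'$. What remains is
\begin{equation}
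dK=D\,(\chi_1\,d\nu_2-\chi_2\,d\nu_1).
\end{equation}

On $[a,1)$ both $W_1$ and $W_2$ are at least $\Lambda$, and $W_i=\Lambda$ on the support of $\nu_i$. Hence on this interval $D\ge0$ on the support of $\nu_2$, and $D\le0$ on that of $\nu_1$. It follows that $K$ is non-decreasing there. Near $q=1$ we have $\chi_1=\chi_2=1-q$, so $K=0$. Therefore $K\le0$ on $[a,1)$. On this interval, then, $D\rho'\le0$, and $\rho=1$ wherever $D=0$.

Consider a maximal subinterval of $[a,1)$ on which $D>0$. On it $\rho$ is non-increasing, and $\rho$ tends to $1$ at its right end. So $\rho\ge1$, and $D$ is non-increasing by Eq.~(\ref{eq:Dp}). Then $D$ cannot vanish at the left end, and the interval must contain $a$.

On $[0,a]$, however, $\chi_2$ is constant and $\chi_1$ is non-increasing. Thus $\rho\ge\rho(a)\ge1$ there. Since $D(0)=0$, this gives $D(a)\le0$, a contradiction.

In the same way, a maximal interval with $D<0$ must contain $a$. This is impossible, because $a$ belongs to the support of $\nu_2$.

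We conclude that $D=0$ and $\rho=1$ on $[a,1)$. On $[0,a]$ we again have $\rho\ge1$, and $D(a)=0$ forces $\rho=1$. Hence $\chi_1=\chi_2$.

\subsection{Comparison with the Parisi solution}

\noindent
\textbf{Result 3.} \emph{For Ising or spherical spins, an admissible solution is the Parisi solution if and only if it has no gap.}

\medskip
We use the known characterization of the static solution. A measure $\nu$ is the Parisi measure if and only if its support lies in the set of global maxima of a function $F$. This is $F(q)=\int_0^qg$ for spherical spins\cite{Tal} and $F(q)=\int_0^q\Lambda'g$ for Ising spins.\cite{JT}

Below $q_0$ we have $x=0$, and $g$ is convex. For spherical spins this holds because $W$ is linear there. For Ising spins it holds because $\phi''(q,y(q))$ is a martingale there, so that $\Lambda'\av{\phi''^2}$ is non-decreasing.

Together with $g(q_0)=0$ and $g'(q_0)\le0$, convexity gives $g\ge0$ on $[0,q_0]$. So $F$ is maximal at $q_0$ and non-increasing beyond it. The whole support consists of maxima exactly when $g\equiv0$ on $[q_0,\qe]$. This proves Result 3.

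For spherical spins we can include the Sompolinsky solution in the comparison. If $q_0<\qe$, marginality gives $(1-\qe)^2\Lambda'(\qe)=1$. The convexity of $W$ gives $\Lambda(\qe)\le\qe\Lambda'(\qe)$, that is, $\hat q\le\qe$. We then take $q_R=\qe$ in Eq.~(\ref{eq:chiS}), so that the two theories have the same fast relaxation.

Without a gap, $g\equiv0$ on $[q_0,\qe]$. Then $q_0=\hat q$ and $\chi=\chi_S$, and the three solutions coincide.

With a gap they are all different. Indeed, $\chi_S$ has $g\ge0$ on $[0,\qe]$, so it is not the CHS solution. If it were the Parisi solution, $-\chi_S'$ would be a distribution function. It would then be admissible, since it has $g=0$ on $[\hat q,\qe]$ and the same $g$ as the CHS solution above $\qe$. This contradicts uniqueness. The agreement found in Ref.~\onlinecite{CL} for $R\to\infty$ thus holds precisely in the absence of gaps.

\subsection{The SK model in a field}

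For the SK model with $h>0$, Lopatto\cite{Lop} proved the following for an arbitrary distribution function $x$. On an open interval where $x$ is constant, $Q$ is smooth, and
\begin{equation}
Q-qQ'\le0\ \text{ and }\ Q''=0\quad\Longrightarrow\quad Q'''>0 .
\label{eq:lop}
\end{equation}
He used this to exclude gaps in the Parisi measure. His argument also applies to admissible solutions.

Suppose $(a,b)$ is a gap. Then $a>0$, because $g(0)>0$. The function $n=Q-qQ'$ is non-negative at $a$ and $b$, where $g=0$ and $g'\le0$. Also $(Q/q)'=-n/q^2$, and $Q/q$ equals $1$ at both ends and is smaller in between. So $n$ has a negative interior minimum. At that point $Q''=0$ and $Q'''\le0$, against Eq.~(\ref{eq:lop}).

By Results 2 and 3, and the uniqueness of the Parisi measure,\cite{ACu} the SK model in a field has exactly one admissible solution, the Parisi one.

\section{The Threshold Energy}
\label{sec:energy}

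In this section the spins are spherical. Let $E_{\rm CHS}$ be the energy (\ref{eq:E}) of the admissible solution, and let $E_S$ be given by Eq.~(\ref{eq:ES}) with $q_R=\qe$.

\subsection{The bound}

\noindent
\textbf{Result 4.} \emph{For every mixture, temperature and field,}
\begin{equation}
E_{\rm CHS}\ge E_S .
\label{eq:main}
\end{equation}
\emph{Equality holds if and only if the admissible solution has no gap, or the model is pure and $h=0$.}

\medskip
On $[0,q_0]$ the susceptibility is constant, and $g(q_0)=0$ gives $\Lambda(q_0)\chi(q_0)=\sqrt{q_0\Lambda(q_0)}$. Above $\qe$ the two energies receive the same contribution. Therefore
\begin{equation}
\beta(E_{\rm CHS}-E_S)=I_0+\int_{q_0}^{\qe}\big(\sqrt{\Lambda'}-\chi\Lambda'\big)\,dq,
\label{eq:split}
\end{equation}
where $I_0=A(\qe)-\sqrt{q_0\Lambda(q_0)}-\int_{q_0}^{\qe}\sqrt{\Lambda'}\,dq$.

The condition $g'(q_0)\le0$ gives $q_0\Lambda'(q_0)\le\Lambda(q_0)$. Thus $q_0\le c=\min\{\qe,\hat q\}$. From Eq.~(\ref{eq:A}),
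\begin{equation}
I_0=\int_{q_0}^{c}\frac{\big(\sqrt\Lambda-\sqrt{q\Lambda'}\big)^2}{2\sqrt{q\Lambda}}\,dq\ge0 .
\end{equation}

At a point of $(q_0,\qe)$ where $g=0$ we also have $g'=0$. There $\chi=\Lambda'^{-1/2}$, and the integrand in Eq.~(\ref{eq:split}) vanishes. Only the gaps contribute.

On a gap $(a,b)$ with $x=m$, define
\begin{equation}
u=\frac{m(q-a)}{\chi(a)},\qquad L(u)=m\chi(a)[\Lambda(q)-\Lambda(a)] .
\end{equation}
Then $\chi(q)=\chi(a)(1-u)$ and $m\chi(a)[W(q)-W(a)]=u/(1-u)$. The gap becomes an interval $(0,\ell)$ with $\ell<1$. Its contribution to Eq.~(\ref{eq:split}) is $J/m$, where
\begin{equation}
J=\int_0^\ell\big[\sqrt{L'(u)}-(1-u)L'(u)\big]\,du .
\label{eq:J}
\end{equation}

The function $L$ is a power series with non-negative coefficients, and $L(0)=0$. Admissibility and marginality at $b$ become
\begin{equation}
\begin{gathered}
L(u)<\frac u{1-u}\quad(0<u<\ell),\\
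L(\ell)=\frac\ell{1-\ell},\qquad L'(\ell)=\frac1{(1-\ell)^2}.
\end{gathered}
\label{eq:L}
\end{equation}
In Appendix~\ref{app:gap} we prove that these properties imply $J\ge0$, with equality if and only if $L$ is a monomial. This gives Eq.~(\ref{eq:main}).

We turn to the cases of equality. Without gaps, either $q_0=\qe$ or $q_0=\hat q$. In both cases $I_0=0$, and equality holds.

Suppose that there is a gap $(a,b)$ and that equality holds. Then $L$ is a monomial. For $a>0$, $L$ contains both a linear and a higher term, so $a=0$. Then $g(0)=0$ gives $h=0$, and $\Lambda$ is itself a monomial.

Conversely, let $\Lambda=\mu q^k$ with $k\ge2$. Then $q_0=\hat q=0$ and $I_0=0$. A gap with $a>0$ would be marginal at both ends. By Eq.~(\ref{eq:moeb}) this requires
\begin{equation}
\frac{\Lambda(b)-\Lambda(a)}{b-a}=\sqrt{\Lambda'(a)\Lambda'(b)} .
\end{equation}
With $b/a=e^{2\tau}$ this reads $\sinh k\tau=k\sinh\tau$, which is false for $\tau>0$. The only possible gap starts at $0$, and for it $J=0$. This completes the proof.

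\subsection{Zero temperature}
\label{ss:zero}

At $T=0$ and $h=0$ we drop the factors $\beta$, so that $\Lambda=f'$, where $Nf$ is the covariance of $H$. The ratio $x$ is now any bounded, non-negative, non-decreasing function on $[0,1)$, and
\begin{equation}
\chi(q)=\Lambda'(1)^{-1/2}+\int_q^1x(s)\,ds .
\end{equation}
Admissibility means that $g\le0$ on $[0,1]$, with equality at $q=1$ and on the support of $dx$. The energy is $-E=\int_0^1\Lambda'\chi\,dq$. This is the setting of Ref.~\onlinecite{Lang}.

A solution exists for every mixture (Appendix~\ref{app:zero}). The uniqueness proof applies with $a=0$, because $\rho=1$ and $D=0$ at $q=1$. The proof of Result 4 applies with $q_0=0$ and $\qe=1$. Hence
\begin{equation}
E_{\rm CHS}\ge E_{\rm alg}=-\int_0^1\sqrt{f''(q)}\,dq,
\label{eq:zero}
\end{equation}
with equality only for pure models and for solutions without gaps.

The inequality in Eq.~(\ref{eq:adm}) is needed for this bound. Take $f=q^3+q^s/4$. The one-step marginal solution has
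\begin{equation}
x=\frac{\sqrt{f''(1)}}{f'(1)}-\frac1{\sqrt{f''(1)}},\qquad -E=\frac{f'(1)}{\sqrt{f''(1)}}+xf(1).
\end{equation}
It satisfies all of Eqs.~(\ref{eq:CHS}), and $-E\to3$ as $s\to\infty$. On the other hand $-E_{\rm alg}\le\frac23\sqrt6+1<2.64$ for every $s$.

There is no converse bound. For an integer $k\ge8$ let $P_k$ be the monomial of Eq.~(\ref{eq:P}), which touches $u/(1-u)$ from below at $\ell=1-1/k$. Put
\begin{equation}
L(u)=(1-\epsilon)P_k(u)+\frac{\epsilon u}{1-u},\qquad \epsilon=\frac2{\ln k},
\end{equation}
and $\Lambda(q)=L(\ell q)$. Since $L$ satisfies Eq.~(\ref{eq:L}), the admissible solution has the single gap $(0,1)$. We have $\int_0^\ell(1-u)P_k'\,du=2(k-1)/(k+1)$ and $L'\ge\epsilon/(1-u)^2$. Thus
\begin{equation}
\frac{E_{\rm CHS}}{E_{\rm alg}}=\frac{\int_0^\ell(1-u)L'\,du}{\int_0^\ell\sqrt{L'}\,du}\le\frac{2+\epsilon\ln k}{\sqrt\epsilon\,\ln k}=\frac4{\sqrt{2\ln k}} .
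\end{equation}
Over all mixtures, the ratio has maximum $1$ and infimum $0$.

\section{Summary and Conclusions}

The instability found by Crisanti and Leuzzi for the Sommers solution of the spherical $2+p$ model is general. It follows from the sum rule (\ref{eq:sum}), which holds at every level with an anomaly, for every mixture, and for Ising as well as spherical spins. The CHS equations, in contrast, always have a stable solution.

For spherical spins the monotone decay of the correlation leaves exactly one CHS solution, so no rule based on the energy is needed. If this solution has no gap, the CHS, Sompolinsky and Parisi solutions coincide. Otherwise they all differ, and the continuum Sompolinsky solution gives the algorithmic threshold.

The CHS energy never crosses that threshold. Any description of relaxation from a random configuration must pass this test, and the one-step solution can fail it. The proof uses the fact that the coefficients of $\Lambda$ are non-negative, and it identifies the pure models as the only ones that attain the threshold with a discrete slow scale.

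Two questions remain open. For Ising spins we have proved uniqueness only for the SK model in a field, and we have not proved the analog of Result 4. We have also not shown that a quench reaches the admissible solution. Numerical work on mixed models has been read both as supporting the marginal solutions\cite{Lang} and as showing a persistent memory of the initial state.\cite{FZ}

\appendix

\section{Existence of an admissible solution}
\label{app:fix}

For Ising spins put $\bar q=1$. For spherical spins choose $\bar q<1$ such that
\begin{equation}
(1-\bar q)^2\Lambda'(1)<1,\qquad \Lambda(1)<\frac{\bar q}{(1-\bar q)^2}.
\label{eq:qbar}
\end{equation}
Consider the pairs $(a,\nu)$ with $a\in[0,\bar q]$ and $\nu$ a probability measure on $[0,\bar q]$. With the weak topology they form a compact convex set.

The function $g_\nu(q)$ is jointly continuous in $\nu$ and $q\in[0,\bar q]$. For spherical spins this follows from $\chi\ge1-\bar q$, since weak convergence of $\nu$ gives uniform convergence of $\chi$. For Ising spins it was recalled after Eq.~(\ref{eq:gis}). Hence
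\begin{equation}
M(a,\nu)=\max_{a\le q\le\bar q}g_\nu(q)
\end{equation}
is continuous.

To $(a,\nu)$ we associate the set of pairs $(a',\nu')$ defined as follows. The number $a'$ is the point of $[0,\bar q]$ closest to $a+M$. The measure $\nu'$ is any probability measure on $[a,\bar q]$ with $\int g_\nu\,d\nu'=M$.

This set is nonempty and convex. The graph of the correspondence is closed, by the continuity of $g$ and $M$. The Kakutani--Fan--Glicksberg theorem\cite{KFG} then gives a fixed point $(a,\nu)$.

If $M<0$ at the fixed point, then $a=0$. This is impossible, because $g_\nu(0)\ge0$. If $M>0$, then $a=\bar q$, so that $\nu=\delta_{\bar q}$ and $M=g_\nu(\bar q)$. But $g_\nu(\bar q)<0$. For Ising spins this is because $Q(1)<1$, and for spherical spins it is the second inequality in Eq.~(\ref{eq:qbar}).

Thus $M=0$. So $g_\nu\le0$ on $[a,\bar q]$, and $\nu$ is supported on the zeros of $g_\nu$ in that interval. For Ising spins $g_\nu(1)<0$ gives $\qe<1$. For spherical spins $\chi=1-q$ above $\bar q$, and $g_\nu'<0$ there by the first inequality in Eq.~(\ref{eq:qbar}). In both cases $\nu$ is admissible.

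\section{The inequality on a gap}
\label{app:gap}

Let $L$ be a power series with non-negative coefficients and $L(0)=0$, satisfying Eq.~(\ref{eq:L}). We prove that $J\ge0$ by comparing $L$, at each point, with a monomial tangent to $u/(1-u)$.

\subsection{The comparison monomials}

For real $k\ge1$ define
\begin{equation}
P_k(u)=\frac{k^k}{(k-1)^{k-1}}\,u^k,\qquad u_k=1-\frac1k,
\label{eq:P}
\end{equation}
with $P_1(u)=u$. Since $u^{k-1}(1-u)$ is maximal at $u_k$, we have $P_k(u)\le u/(1-u)$, with contact at $u_k$. Also
\begin{equation}
\partial_k\ln P_k(u)=\ln(u/u_k).
\label{eq:dP}
\end{equation}

At fixed $u$, therefore, $P_k(u)$ decreases strictly from $u/(1-u)$ to $0$ as $k$ grows from $1/(1-u)$ to infinity. For $0<u<\ell$ there is a unique $k=k(u)>1/(1-u)$ with
\begin{equation}
P_k(u)=L(u).
\label{eq:k}
\end{equation}
The function $k(u)$ is smooth, and it tends to $1/(1-\ell)$ as $u\to\ell$. We put $\theta=\ln(u_k/u)>0$.

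Let $j=uL'/L\ge1$. Since the coefficients of $L$ are non-negative, $\ln L$ is a convex function of $\ln u$. Hence $j$ is non-decreasing, so that $j\le j(\ell)=1/(1-\ell)$ and $u_j\le\ell$. The same convexity gives, for $0<v\le\ell$,
\begin{equation}
L(u)\,(v/u)^j\le L(v)\le\frac v{1-v}.
\end{equation}
Choose $v=u_j$, or let $v\to0$ if $j=1$. The result is
\begin{equation}
P_k(u)=L(u)\le P_j(u).
\label{eq:PkPj}
\end{equation}
As $P_i(u)$ decreases strictly in $i$ for $i\ge k$, this implies $j\le k$.

\subsection{A monotone quantity}

Put $z=\sqrt{uL(u)}$, and define
\begin{equation}
\Psi(u)=\int_0^u\big(\sqrt{L'}-L\big)\,dv-\frac{2\sqrt k\,z-z^2}{k+1}.
\end{equation}
Clearly $\Psi\to0$ as $u\to0$. At $u=\ell$ we have $z=(k-1)/\sqrt k$, and the last fraction equals $\ell=(1-\ell)L(\ell)$. An integration by parts in Eq.~(\ref{eq:J}) then gives $\Psi(\ell)=J$. It is enough to show that $\Psi'\ge0$.

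Introduce
\begin{equation}
z_k=\frac{k-1}{\sqrt k},\qquad w=\frac{(k+1)\theta}2 .
\end{equation}
By Eq.~(\ref{eq:k}), $z=z_ke^{-w}$. The derivatives we need are
\begin{equation}
u\sqrt{L'}=\sqrt j\,z,\qquad uz'=\frac{1+j}2z,\qquad uk'=\frac{k-j}\theta .
\label{eq:ders}
\end{equation}
The last one follows by differentiating Eq.~(\ref{eq:k}) and using Eq.~(\ref{eq:dP}). The fraction in $\Psi$ has derivative $2(\sqrt k-z)/(k+1)$ with respect to $z$, and $-z(z_k-z)/(k+1)^2$ with respect to $k$. Collecting terms,
\begin{equation}
\begin{split}
\frac{(k+1)\,u\Psi'}{z}={}&(\sqrt k-\sqrt j)(\sqrt{jk}-1)\\
&+(k-j)\Big[\frac{z_k-z}{2w}-z\Big].
\end{split}
\end{equation}

Now define
\begin{equation}
\delta=\frac{\sqrt k-\sqrt j}{\sqrt k+\sqrt j},\qquad \eta=\frac{k+1}{k-1}\,\delta .
\end{equation}
One checks that $(\sqrt{jk}-1)/(\sqrt k+\sqrt j)=z_k(1-\eta)/2$. Therefore
\begin{equation}
u\Psi'=\frac{z\,z_k\,(k-j)}{2(k+1)}\Big[1-\eta-2e^{-w}+\frac{1-e^{-w}}w\Big].
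\label{eq:Psip}
\end{equation}
This vanishes if $j=k$. We show that the bracket is positive if $j<k$.

\subsection{The sign of the bracket}

By Eqs.~(\ref{eq:dP}) and (\ref{eq:PkPj}), $\int_j^k\ln(u/u_i)\,di\le0$. Using $\ln y\ge1-1/y$, we get
\begin{equation}
\begin{split}
(k-j)\,\theta&\ge\int_j^k\ln\frac{u_k}{u_i}\,di\ge\int_j^k\frac{k-i}{i(k-1)}\,di\\
&=\frac{k\ln(k/j)-(k-j)}{k-1}.
\end{split}
\end{equation}
We have $\ln(k/j)=2\ln\frac{1+\delta}{1-\delta}\ge4\delta$ and $k/(k-j)=(1+\delta)^2/(4\delta)$. Hence $\theta\ge(2\delta+\delta^2)/(k-1)$, that is,
\begin{equation}
w\ge\eta+\tfrac12\eta\delta .
\label{eq:w}
\end{equation}

Next, $j\ge1$ gives $\sqrt k\ge(1+\delta)/(1-\delta)$. So $(k+1)/(k-1)\le(1+\delta^2)/(2\delta)$, and $2\eta\le1+\delta^2$. In particular $\eta<1$. Since $\eta\ge\delta$, we also get $\eta\delta\ge2\eta-1$. Equation (\ref{eq:w}) now yields $w\ge\max\{\eta,\,2\eta-\frac12\}$. In summary,
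\begin{equation}
1-\eta\ge\max\big\{1-w,\ \tfrac34-\tfrac w2,\ 0\big\}.
\label{eq:broken}
\end{equation}
The right-hand side is the broken line through $(0,1)$, $(\frac12,\frac12)$ and $(\frac32,0)$, continued by zero.

Finally, $(1-e^{-w})/w\ge e^{-w/2}$. The bracket in Eq.~(\ref{eq:Psip}) is therefore at least $1-\eta-\gamma(w)$, where
\begin{equation}
\gamma(w)=2e^{-w}-e^{-w/2}.
\end{equation}
The function $\gamma$ is convex on $[0,\frac32]$, with $\gamma(0)=1$ and $\gamma(\frac12)<0.44$. It is negative for $w>2\ln2$, and $2\ln2<\frac32$. Thus $\gamma$ lies strictly below the broken line for every $w>0$. By Eq.~(\ref{eq:broken}) the bracket is positive.

We have shown that $J\ge0$, with equality if and only if $j=k$ on all of $(0,\ell)$. In that case $k$ is constant by Eq.~(\ref{eq:ders}), and $L=P_k$. Conversely, a monomial satisfying Eq.~(\ref{eq:L}) equals $P_k$ with $k=1/(1-\ell)$, and for it $j=k$.

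\section{Existence at zero temperature}
\label{app:zero}

We reduce the problem of Sec.~\ref{ss:zero} to one at positive temperature. Put $\chi_*=\Lambda'(1)^{-1/2}$ and $q_*=1+\chi_*/X$. Take $X$ large enough that $q_*$ is smaller than the radius of convergence of $\Lambda$.

Apply Result 2 to the mixture $X^2q_*\Lambda(q_*\,\cdot)$. Then multiply overlaps by $q_*$, the ratio $x$ by $X$, and $\chi$ by $Xq_*$. This gives a solution of Eq.~(\ref{eq:adm}) for $\Lambda$ on $[0,q_*)$, with $\chi=X(q_*-q)$ above $\qe$. It has $q_0=0$, because $q_0\le\hat q=0$.

On $[\qe,q_*)$, $g$ differs by a constant from
\begin{equation}
\psi(q)=\Lambda(q)-\frac1{X^2(q_*-q)} .
\end{equation}
For $0\le q<1$ let $s(q)=[\Lambda(1)-\Lambda(q)]/(1-q)$. Then
\begin{equation}
\frac{\psi(1)-\psi(q)}{1-q}=s(q)-\frac{\Lambda'(1)}{1+X(1-q)/\chi_*}.
\end{equation}
The function $\Lambda'(1)/s(q)$ is Lipschitz on $[0,1]$ and equals $1$ at $q=1$. So for large $X$ we have $\psi(q)<\psi(1)$ on $[0,1)$. Since $\Lambda'^{-1/2}$ is Lipschitz near $1$, for large $X$ we also have $\psi'<0$ on $(1,q_*)$.

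If $\qe<1$, the first property gives $g(1)>g(\qe)=0$, against admissibility. If $\qe>1$, the second contradicts marginality at $\qe$. Hence $\qe=1$ and $\chi(1)=\chi_*$. The restriction of the solution to $[0,1]$ is admissible at $T=0$.

\begin{thebibliography}{99}
\bibitem{Somp} H. Sompolinsky, Phys. Rev. Lett. \textbf{47}, 935 (1981).
\bibitem{DGO} C. De Dominicis, M. Gabay, and H. Orland, J. Phys. (Paris) Lett. \textbf{42}, L523 (1981).
\bibitem{CHS} A. Crisanti, H. Horner, and H.-J. Sommers, Z. Phys. B \textbf{92}, 257 (1993).
\bibitem{CK} L. F. Cugliandolo and J. Kurchan, Phys. Rev. Lett. \textbf{71}, 173 (1993); J. Phys. A \textbf{27}, 5749 (1994).
\bibitem{CL} A. Crisanti and L. Leuzzi, Phys. Rev. B \textbf{75}, 144301 (2007), arXiv:cond-mat/0606425.
\bibitem{Som} H.-J. Sommers, Z. Phys. B \textbf{31}, 301 (1978).
\bibitem{Hertz} J. A. Hertz, J. Phys. C \textbf{16}, 1219 (1983).
\bibitem{Subag} E. Subag, Commun. Pure Appl. Math. \textbf{74}, 1021 (2021).
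\bibitem{AMS} A. El Alaoui, A. Montanari, and M. Sellke, Ann. Probab. \textbf{49}, 2922 (2021); A. El Alaoui and A. Montanari, arXiv:2009.11481.
\bibitem{Sellke} M. Sellke, arXiv:2105.03506.
\bibitem{HS} B. Huang and M. Sellke, Commun. Pure Appl. Math. \textbf{78}, 60 (2025), for even mixtures; arXiv:2303.12172, for general mixtures.
\bibitem{FZ} G. Folena and F. Zamponi, SciPost Phys. \textbf{15}, 109 (2023). See also G. Folena, S. Franz, and F. Ricci-Tersenghi, Phys. Rev. X \textbf{10}, 031045 (2020).
\bibitem{Lang} J. Lang, V. Citro, L. Leuzzi, and F. Ricci-Tersenghi, arXiv:2608.20623.
\bibitem{Rizzo} T. Rizzo, Phys. Rev. E \textbf{88}, 032135 (2013), arXiv:1305.2070.
\bibitem{AC} A. Auffinger and W.-K. Chen, Probab. Theory Relat. Fields \textbf{161}, 817 (2015).
\bibitem{JT} A. Jagannath and I. Tobasco, Proc. Am. Math. Soc. \textbf{144}, 3135 (2016); Probab. Theory Relat. Fields \textbf{167}, 615 (2017).
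\bibitem{Nieu} Th. M. Nieuwenhuizen, Phys. Rev. Lett. \textbf{74}, 4289 (1995).
\bibitem{Tal} M. Talagrand, Probab. Theory Relat. Fields \textbf{134}, 339 (2006), Proposition 2.1.
\bibitem{Lop} P. Lopatto, arXiv:2610.00127, Lemma 2.1 and Theorem 2.3.
\bibitem{ACu} A. Auffinger and W.-K. Chen, Commun. Math. Phys. \textbf{335}, 1429 (2015).
\bibitem{KFG} K. Fan, Proc. Natl. Acad. Sci. USA \textbf{38}, 121 (1952); I. L. Glicksberg, Proc. Am. Math. Soc. \textbf{3}, 170 (1952).
\end{thebibliography}

\end{document}
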